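\documentclass[11pt,reqno]{amsart}
\usepackage[margin=33mm]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathtools,bm}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\g}{\mathfrak g}
\newcommand{\tq}{\mathfrak t}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\VV}{\mathbb V}
\newcommand{\WW}{\mathbb W}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
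\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\sS}{\mathsf S}
\newcommand{\hc}{h^\vee}
\newcommand{\ii}{\mathrm i}
\newcommand{\del}{\partial}
\newcommand{\bl}{{\bm\lambda}}
\newcommand{\vac}{|0\rangle}

\begin{document}

\title[Modular invariance of affine Gaudin models]{Modular invariance and exact thermodynamics\\ of affine Gaudin models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the partition functions of quantum Gaudin models are modular invariant, for every untwisted affine type, all integrable highest weight modules and all real marked points. The modular transformation moves the marked points. It exchanges the inverse temperatures conjugate to the quadratic Hamiltonians with certain hypergeometric periods, namely the side lengths of the Schwarz--Christoffel polygon defined by the twist function. The identity is exact at all positive temperatures.

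We then use it to solve the thermodynamic limit. We obtain the free energy in closed form, a Cardy formula for the joint spectrum, and the thermal expectation value of every local field of the coset algebra. After rescaling, the joint spectrum fills a simplex whose vertices are logarithmic derivatives of the periods.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and overview}

Let $\g$ be an untwisted affine Kac--Moody algebra with dual Coxeter number $\hc$. To each of $N\geq 2$ real points $z_1<\dots<z_N$ attach an integrable highest weight module $L_{\lambda_i}$ of level $k_i\geq 1$. With $\Xi$ the canonical element of the invariant form, the quadratic \emph{Gaudin Hamiltonians}
\begin{equation}\label{Gaudin}
\cH_i \coloneqq \sum_{j\neq i}\frac{\Xi_{ij}}{z_i-z_j},\qquad i=1,\dots,N,
\end{equation}
commute with one another and with the diagonal action of $\g$. They therefore act on the infinite-dimensional multiplicity spaces in the decomposition
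\begin{equation}\label{decomp}
L_{\lambda_1}\otimes\dots\otimes L_{\lambda_N}=\bigoplus_\mu L_\mu\otimes\cM^\bl_\mu
\end{equation}
under the derived algebra $\g'$. What they define is a chiral quantum field theory of $N$ interacting current algebras on a circle.

Eigenvalues of the $\cH_i$ can be found by the Bethe ansatz \cite{SV}. Feigin and Frenkel \cite{FF} proposed that they are parametrised by affine opers. Lacroix, Vicedo and Young \cite{LVY1} showed that the natural functions on such opers are hypergeometric integrals built from
\begin{equation*}
\cP(z)\coloneqq\prod_{i=1}^N(z-z_i)^{k_i},
\end{equation*}
and conjectured that there are higher Hamiltonians of the same form. Subsequent work has constructed higher Hamiltonians and tested the description by opers on individual eigenstates \cite{LVY2,FY,GLVW,KL,LM}, and a variant of the model has appeared as a quantum Hall edge theory \cite{ZBLLW}.

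The aim behind this programme is to solve integrable quantum field theories, and that requires control of the spectrum as a whole. The Bethe equations give little direct help here, since the number of unknowns grows with the energy. Two basic questions are the following.
\begin{enumerate}
\item What are the shape of the joint spectrum, the density of states and the free energy?
\item Does the modular invariance of affine characters \cite{KP} survive the interaction \eqref{Gaudin}?
\end{enumerate}
In this paper we answer both, for all $\g$, all $N$ and all levels. The proofs assume neither the completeness of the Bethe ansatz nor the conjectures of \cite{FF,LVY1}, and we do not address those conjectures.

\bigskip

Our coordinates on the space of marked points will be the periods
\begin{equation}\label{periods}
m_a\coloneqq\int_{z_a}^{z_{a+1}}|\cP(z)|^{1/\hc}dz,\qquad a=1,\dots,N-1.
\end{equation}
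They are the lengths of the finite sides of the Schwarz--Christoffel polygon met in \cite[\S8.2]{LVY1}. Each $m$ in the orthant $\cO\coloneqq\RR_{>0}^{N-1}$ comes from exactly one configuration, up to translation. Dually, let $\gamma_a$ be an upward vertical line crossing the real axis between $z_a$ and $z_{a+1}$, and set
\begin{equation}\label{Qint}
Q_a(m)\coloneqq\frac{1}{2\pi\ii\,\hc}\int_{\gamma_a}\cP(z)^{-1/\hc}\sum_{i=1}^N\frac{\cH_i}{z-z_i}\,dz .
\end{equation}
The phase of $\cP^{-1/\hc}$ is chosen to make it positive at the crossing. These are the hypergeometric Hamiltonians of \cite{LVY1} for the exponent $1$, and they span the same space as the $\cH_i$. Their additive constants are fixed in \S\ref{sec: data}. For a vector $\beta\in\cO$ of inverse temperatures, the partition function is
\begin{equation*}
Z^\bl_\mu(m,\beta)\coloneqq\Tr_{\cM^\bl_\mu}\exp\Big(-2\pi\sum_{a=1}^{N-1}\beta_aQ_a(m)\Big).
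\end{equation*}
Our main result is that its two arguments can be exchanged.

\begin{theorem*}
For all $m,\beta\in\cO$ the trace converges, and
\begin{equation}\label{main}
Z^\bl_\mu(m,\beta)=\sum_{\bl',\mu'}S_{\lambda_1\lambda_1'}\cdots S_{\lambda_N\lambda'_N}\,\overline{S_{\mu\mu'}}\;Z^{\bl'}_{\mu'}(\beta,m),
\end{equation}
where $S$ denotes the Kac--Peterson matrices at the levels $k_1,\dots,k_N$ and $\sum_ik_i$.
\end{theorem*}

When $\beta$ is proportional to $m$, as it always is for $N=2$, the operator in the exponent is a multiple of the coset energy $L_0-c/24$. In that case \eqref{main} is the classical transformation law of branching functions \cite{KP,KW}. In all other cases it relates the spectra of two \emph{different} Gaudin models, and the marked points of one are transcendental functions of the temperatures of the other.

The thermodynamic limit of the left hand side is a low temperature limit of the right hand side. This has the following consequences.
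\begin{enumerate}[(i)]
\item The free energy is explicit (Theorem \ref{thm: thermo}). Let $y_1<\dots<y_N$ be the configuration with periods $\beta$, let $c_i$ be the Sugawara central charge at level $k_i$, and put
\begin{equation}\label{T}
\cT(\beta)\coloneqq\frac1{\hc}\sum_{i<j}(k_ic_j+k_jc_i)\log(y_j-y_i).
\end{equation}
Whenever $\cM^\bl_\mu\neq0$,
\begin{equation}\label{free}
\lim_{R\to\infty}\frac1R\log Z^\bl_\mu(Rm,\beta)=\frac{\pi}{12}\sum_{a=1}^{N-1}m_a\frac{\del\cT}{\del\beta_a}(\beta).
\end{equation}
\item The thermal expectation value of any field of the coset algebra is obtained by solving the Knizhnik--Zamolodchikov equation of $\g$, with parameter $\hc$, from the points $z_i$ to the points $y_i$ (Theorem \ref{thm: thermo}).
\item The joint eigenvalues obey a Cardy formula, whose entropy is the Legendre transform of \eqref{free} (Theorem \ref{thm: Cardy}).
\item The joint eigenvalues of the $\cH_i/L_0$ at high energy fill exactly the simplex with vertices $-\hc(\del_{z_i}\log m_a)_{i=1}^N$, $a=1,\dots,N-1$ (Corollary \ref{cor: simplex}).
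\end{enumerate}

\bigskip

Let us describe the proof and its relation to earlier work. Modular transformations of characters deformed by zero modes of chiral fields were studied by Dijkgraaf \cite{Dij}. He found that, order by order in the deformation, they are governed by the second order pole of the operator product. General versions of this rule appear in \cite{ASSW,Sen}, and the underlying identity for elliptic functions was proved in \cite{OP,LZ1,LZ2}. These are statements about power series. For KdV charges the series are only asymptotic, and the true transformation law contains further terms \cite{DW}.

The span of the Gaudin densities at fixed marked points is not closed under the second order pole, so the rule does not by itself produce an identity between Gaudin models. Our starting point is that the family of all Gaudin models \emph{is} closed under it, in a very simple way. If $q_a$ is the density of $Q_a$, and $u\cdot v$ denotes half of the second order pole, then
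\begin{equation}\label{key}
q_a\cdot q_b=-\frac{\del q_a}{\del m_b}.
\end{equation}
We use this equation twice. It sums the perturbative rule to a straight line motion of the periods. It also shows that a change of the marked points is generated by a boost operator, from which we deduce a sharp lower bound for each $Q_a$. That bound makes both sides of \eqref{main} analytic on all of $\cO\times\cO$, and so turns an identity of power series into an exact one.

\bigskip

The plan is as follows. In \S\ref{sec: coset} we realise the Hamiltonians in a coset vertex algebra. In \S\ref{sec: periods} we study the periods and prove \eqref{key}. The lower bound is proved in \S\ref{sec: positivity}. In \S\ref{sec: modular} we prove \eqref{main}, with an arbitrary local field inserted in the trace. The thermodynamic limit is the subject of \S\ref{sec: thermo}. In \S\ref{sec: discussion} we restate the results in terms of affine opers, work out an example and list what remains open.

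\section{The Gaudin Hamiltonians and the coset algebra}\label{sec: coset}

\subsection{Affine data}\label{sec: data}
Write $\g=\dot\g[t,t^{-1}]\oplus\CC\mathsf k\oplus\CC\mathsf d$, where $\dot\g$ is simple and its long roots have square length $2$. Let $I_\alpha,I^\alpha$ be dual bases of $\dot\g$, with summation over $\alpha$ understood. On the tensor product $L_\bl$ in \eqref{decomp} we have
\begin{equation*}
\Xi_{ij}=k_i\mathsf d^{(j)}+k_j\mathsf d^{(i)}+\sum_{n\in\ZZ}I^{(i)}_{\alpha,-n}I^{\alpha(j)}_n .
\end{equation*}
Shifting $\lambda_i$ by a multiple of the imaginary root $\delta$ only adds constants to the $\cH_i$. We remove this freedom by requiring $(\lambda_i|\lambda_i+2\rho)=0$, where $\rho$ is the Weyl vector with $(\rho|\rho)=0$. By the strange formula, this says that $\mathsf d^{(i)}$ acts as $c_i/24$ minus the Sugawara energy of the site $i$, where $c_i=k_i\dim\dot\g/(k_i+\hc)$.

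The levels $k_1,\dots,k_N$ are fixed throughout, and $K\coloneqq\sum_ik_i$. The weights $\lambda_i$ and $\mu$ run over the finite sets of dominant integral weights, modulo $\CC\delta$, of levels $k_i$ and $K$. We identify $\cM^\bl_\mu$ with the space of singular vectors in $L_\bl$ of weight $\mu$ modulo $\CC\delta$. Quantities indexed by the pairs $(\bl,\mu)$ are treated as column vectors. On these acts the matrix
\begin{equation*}
\sS_{(\bl,\mu),(\bl',\mu')}\coloneqq S_{\lambda_1\lambda_1'}\cdots S_{\lambda_N\lambda'_N}\overline{S_{\mu\mu'}},
\end{equation*}
built from the unitary matrices of \cite[Theorem 13.8]{Kac}.

\subsection{Quadratic states}
Let $\VV$ be the tensor product of the simple affine vertex operator algebras at the levels $k_1,\dots,k_N$, with translation operator $T$. For a state $v$ of weight $\Delta$ we write $v_n\coloneqq v_{(n+\Delta-1)}$.

For $A\subset\{1,\dots,N\}$ let $\sigma_A\in\VV$ be the Sugawara vector of the diagonal copy of $\g'$ in the sites $A$. Its level is $k_A\coloneqq\sum_{i\in A}k_i$. Put $\sigma_i\coloneqq\sigma_{\{i\}}$ and
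\begin{equation*}
\omega_A\coloneqq\sum_{i\in A}\sigma_i-\sigma_A .
\end{equation*}
This is the conformal vector of the commutant of that diagonal copy inside the tensor product over the sites $A$ \cite{GKO,FZ}. When $A$ consists of all the sites we denote the commutant by $\WW=\bigoplus_{\Delta\geq 0}\WW_\Delta$, its conformal vector by $\omega$, the modes of $\omega$ by $L_n$, and the central charge by $c$. Each $\cM^\bl_\mu$ is a $\WW$-module. We have $\WW_1=0$, because $\VV_1$ is a sum of adjoint representations of $\dot\g$.

For $i\neq j$ define $t_{ij}=t_{ji}\in\WW_2$ by
\begin{equation*}
t_{ij}\coloneqq k_j\sigma_i+k_i\sigma_j-I^{(i)}_{\alpha,-1}I^{\alpha(j)}_{-1}\vac .
\end{equation*}
Expanding the Sugawara vector $\sigma_A$, and taking zero modes, we find respectively
\begin{equation}\label{tA}
\sum_{i,j\in A,\ i<j}t_{ij}=(k_A+\hc)\,\omega_A,\qquad\quad
-\Xi_{ij}=(t_{ij})_0-\frac{k_ic_j+k_jc_i}{24}.
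\end{equation}
Let $\tq$ and $\tq_\RR$ be the complex and real spans of the $t_{ij}$.

For $u,v\in\WW_2$ set
\begin{equation*}
u\cdot v\coloneqq\tfrac12u_{(1)}v,\qquad \{u,v\}\coloneqq u_{(0)}v-T(u\cdot v).
\end{equation*}
Since $u_{(2)}v\in\WW_1=0$, the skew-symmetry identity of vertex algebras shows that the first operation is symmetric and the second antisymmetric. For $r\in\{-1,0,1\}$ the commutator formula has no central term, and it reads
\begin{equation}\label{comm}
[u_r,v_n]=(r-n)(u\cdot v)_{r+n}+\{u,v\}_{r+n}.
\end{equation}
The products below are an instance of the algebra of quadratic currents considered in \cite{HK}.

\begin{lemma}\label{lem: products}
For distinct indices $i,j,l,p$ we have
\begin{gather*}
t_{ij}\cdot t_{ij}=(k_i+k_j+\hc)t_{ij},\qquad
t_{ij}\cdot t_{il}=\tfrac12(k_lt_{ij}+k_jt_{il}-k_it_{jl}),\qquad t_{ij}\cdot t_{lp}=0,\\
\{t_{ij},t_{il}+t_{jl}\}=0,\qquad\{t_{ij},t_{lp}\}=0 .
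\end{gather*}
\end{lemma}
\begin{proof}
The states $t_{ij}$ and $t_{lp}$ belong to different tensor factors, so their fields commute. If $i,j\in A$ then $t_{ij}$ has weight $2$ in the commutant with conformal vector $\omega_A$. Hence $\omega_A\cdot t_{ij}=t_{ij}$ and $\{\omega_A,t_{ij}\}=0$. By \eqref{tA}, the choice $A=\{i,j\}$ gives the first product. The choice $A=\{i,j,l\}$ gives the first bracket, together with
\begin{equation*}
t_{ij}\cdot t_{il}+t_{ij}\cdot t_{jl}=k_lt_{ij}.
\end{equation*}
This equation and its two cyclic permutations determine the second product.
\end{proof}

\subsection{Unitarity}
Let $\cM$ be any of the spaces $\cM^\bl_\mu$. It inherits a positive definite Hermitian form from $L_\bl$, for which $u_n^*=u_{-n}$ whenever $u\in\tq_\RR$. The eigenvalues of $L_0$ on $\cM$ are congruent modulo $\ZZ$. Its eigenspaces $\cM[n]$ are finite-dimensional, and $\Tr_\cM e^{-sL_0}<\infty$ for all $s>0$. Fix a norm on $\tq$.

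\begin{lemma}\label{lem: bounds}
On $\cM$ we have $L_0\geq 0$ and $2L_0+L_1+L_{-1}\geq0$. There is a constant $C$ such that
\begin{equation*}
\|u_r\psi\|\leq C\|u\|(n+1)\|\psi\|\qquad\text{for all } u\in\tq,\ r\in\{-1,0,1\},\ \psi\in\cM[n].
\end{equation*}
\end{lemma}
\begin{proof}
Suppose $e\in\tq_\RR$ satisfies $e\cdot e=e$. By \eqref{comm}, the modes $e_{-1},e_0,e_1$ make $\cM$ a unitary $\mathfrak{sl}_2$-module on which $e_0$ is diagonalisable and $e_1$ is locally nilpotent. It is therefore an orthogonal sum of trivial modules and of modules with an orthonormal basis $(f_j)_{j\geq0}$ such that
\begin{equation*}
e_0f_j=(j+\Delta)f_j,\qquad e_{-1}f_j=\sqrt{(j+1)(j+2\Delta)}\,f_{j+1},\qquad\Delta>0.
\end{equation*}
It follows that $e_0\geq0$ and $\|e_r\psi\|\leq\|(e_0+1)\psi\|$. Moreover, the expectation of $2e_0+e_1+e_{-1}$ in $\sum_jx_jf_j$ is
$\sum_j|\sqrt{j+2\Delta}\,x_j+\sqrt{j+1}\,x_{j+1}|^2$.
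Taking $e=\omega$ proves the first statement.

Both $\omega_{\{i,j\}}$ and $\omega-\omega_{\{i,j\}}$ are idempotent, so the zero mode of $\omega_{\{i,j\}}$ lies between $0$ and $n$ on $\cM[n]$. This gives the bound for each $t_{ij}$, and hence for all $u\in\tq$.
\end{proof}

\section{Hypergeometric periods as flat coordinates}\label{sec: periods}

\subsection{The period map}
Write $p(z)\coloneqq|\cP(z)|^{1/\hc}$ for real $z$, and abbreviate $\nu_i\coloneqq k_i/\hc$, $z_{il}\coloneqq z_i-z_l$ and $\del_i\coloneqq\del/\del z_i$. The periods \eqref{periods} are real-analytic, invariant under translations, and homogeneous of degree $(K+\hc)/\hc$. Since $p$ vanishes at the marked points,
\begin{equation}\label{dm}
\del_im_a=-\nu_i\int_{z_a}^{z_{a+1}}\frac{p(z)}{z-z_i}\,dz .
\end{equation}
Differentiating again and using partial fractions, we get the Euler--Poisson--Darboux equations
\begin{equation}\label{EPD}
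E_{il}\,m_a=0,\qquad E_{il}\coloneqq\del_i\del_l+\frac{\nu_l\del_i-\nu_i\del_l}{z_{il}},\qquad i\neq l.
\end{equation}

The next statement is a case of the classical parameter problem for Schwarz--Christoffel maps. We include a proof, since our polygons may overlap themselves.

\begin{proposition}\label{prop: period map}
The map from the gaps $(z_{a+1}-z_a)_{a=1}^{N-1}\in\cO$ to the periods $m\in\cO$ is a real-analytic diffeomorphism. If $m$ tends to a point of the boundary of $\cO$, then the gaps stay bounded and the smallest of them tends to zero.
\end{proposition}
\begin{proof}
Suppose a real vector $\sum_ib_i\del_i$ annihilates every $m_a$. After adding a translation we may assume $\sum_i\nu_ib_i=0$. By \eqref{dm}, the rational function $\sum_i\nu_ib_i/(z-z_i)$ has a zero in each of the $N-1$ intervals $(z_a,z_{a+1})$. Its numerator has degree at most $N-2$, so all $b_i$ vanish. Thus the map is a local diffeomorphism.

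It extends continuously to the closed orthant, and there $m_a=0$ if and only if $z_a=z_{a+1}$. Being homogeneous of positive degree, the extension is proper. This proves the second statement. It also shows that $\cO\to\cO$ is a proper local diffeomorphism, hence a covering, hence a bijection.
\end{proof}

From now on, translation invariant functions of the marked points are regarded as functions of $m\in\cO$.

\subsection{The Hamiltonians $Q_a$ and their densities}

\begin{proposition}\label{prop: Q}
The operators \eqref{Qint} satisfy $\ \sum_aQ_a\,dm_a=-\frac1{\hc}\sum_i\cH_i\,dz_i$.
\end{proposition}
\begin{proof}
Fix $a$, and continue $p$ analytically from $(z_a,z_{a+1})$ along $\gamma_a$. Then $Q_a=-\frac{1}{\hc}\sum_ib_i\cH_i$, where
\begin{equation*}
b_i\coloneqq-C(z_i),\qquad C(z)\coloneqq\frac1{2\pi\ii}\int_{\gamma_a}\frac{dw}{p(w)(w-z)} .
\end{equation*}
The integral converges because $K>0$. As $\sum_i\cH_i=0$, it is enough to show that $\sum_ib_i\del_im_{a'}=\delta_{aa'}$. We have
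\begin{equation*}
\frac{p(z)}{p(w)}\sum_i\frac{\nu_i}{(z-z_i)(w-z_i)}=(\del_z+\del_w)\frac{p(z)}{p(w)(w-z)} .
\end{equation*}
For $z\notin\gamma_a$ the derivative in $w$ integrates to zero. So by \eqref{dm}, the sum $\sum_ib_i\del_im_{a'}$ is the integral of $(pC)'$ over $(z_{a'},z_{a'+1})\setminus\gamma_a$. The function $pC$ vanishes at both ends of the interval, so the integral is $0$ for $a'\neq a$. For $a'=a$ it is $p(x)\big(C(x-0)-C(x+0)\big)$, where $x$ is the crossing point. This equals $1$ by the Plemelj formula.
\end{proof}

Define $\tq_\RR$-valued functions on $\cO$ by
\begin{equation*}
\Theta\coloneqq\frac1{\hc}\sum_{i<j}t_{ij}\log(z_j-z_i),\qquad q_a\coloneqq\frac{\del\Theta}{\del m_a}.
\end{equation*}
For $\xi\in\RR^{N-1}$ write $q_\xi\coloneqq\sum_a\xi_aq_a$. Proposition \ref{prop: Q} and \eqref{tA} give
\begin{equation}\label{Qq}
Q_a(m)=q_a(m)_0-\frac1{24}\frac{\del\cT}{\del m_a}(m),
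\end{equation}
with $\cT$ as in \eqref{T}. By \eqref{tA} again, $\sum_iz_i\del_i\Theta=(K+\hc)\omega/\hc$. The homogeneity of the periods therefore implies
\begin{equation}\label{Euler}
q_m(m)=\omega,\qquad q_a(Rm)=R^{-1}q_a(m),\qquad Q_a(Rm)=R^{-1}Q_a(m)\qquad(R>0).
\end{equation}

\subsection{The product formula}

\begin{theorem}\label{thm: key}
For all $a,b$ we have $\ \{q_a,q_b\}=0\ $ and $\ q_a\cdot q_b=-\del q_a/\del m_b$.
\end{theorem}
\begin{proof}
Let $s_i\coloneqq\hc\del_i\Theta=\sum_{j\neq i}t_{ij}/z_{ij}$, and fix $i\neq l$. By Lemma \ref{lem: products}, only a few pairs contribute to $s_i\cdot s_l$ and $\{s_i,s_l\}$. One is $(t_{il},t_{il})$, with coefficient $-z_{il}^{-2}$. The others are $(t_{il},t_{lj})$, $(t_{ij},t_{il})$ and $(t_{ij},t_{lj})$ for each $j\neq i,l$, with respective coefficients
\begin{equation*}
A_j=\frac1{z_{il}z_{lj}},\qquad B_j=-\frac1{z_{il}z_{ij}},\qquad C_j=\frac1{z_{ij}z_{lj}}=A_j+B_j .
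\end{equation*}
The lemma gives $\{t_{il},t_{lj}\}=\{t_{ij},t_{il}\}=-\{t_{ij},t_{lj}\}$. Hence $\{s_i,s_l\}=0$, which proves the first statement. It also gives
\begin{align*}
&A_j\,t_{il}\cdot t_{lj}+B_j\,t_{ij}\cdot t_{il}+C_j\,t_{ij}\cdot t_{lj}\\
&\qquad=\tfrac{k_j}2(A_j+B_j-C_j)t_{il}+\tfrac{k_l}2(B_j+C_j-A_j)t_{ij}+\tfrac{k_i}2(A_j+C_j-B_j)t_{lj}\\
&\qquad=k_lB_jt_{ij}+k_iA_jt_{lj}.
\end{align*}
Summing over $j$ and adding $-(k_i+k_l+\hc)t_{il}/z_{il}^2$, we obtain
\begin{equation*}
s_i\cdot s_l=-\frac{\hc\,t_{il}}{z_{il}^2}-\frac{k_ls_i-k_is_l}{z_{il}},
\qquad\text{that is,}\qquad
\del_i\Theta\cdot\del_l\Theta=-E_{il}\Theta .
\end{equation*}
By \eqref{EPD} and the chain rule, this says that the matrix
\begin{equation*}
G_{il}\coloneqq\sum_{a,b}\del_im_a\,\del_lm_b\Big(\frac{\del^2\Theta}{\del m_a\del m_b}+q_a\cdot q_b\Big)
\end{equation*}
vanishes off the diagonal. Its rows sum to zero by translation invariance, so $G=0$. The matrix $(\del_im_a)$ has rank $N-1$ by Proposition \ref{prop: period map}, and the second statement follows.
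\end{proof}

\section{Positivity}\label{sec: positivity}

The first moment of a conserved density is often called a boost operator. Commutators with such operators appear in \cite[\S2.2]{Dij}, and they generate integrable deformations of spin chains \cite{BBL}. Here they will carry $q_\beta(m)$ to $q_\beta(\beta)=\omega$, whose positivity is known.

\begin{theorem}\label{thm: positive}
For all $m\in\cO$ and all $a$, the operator $q_a(m)_0$ is non-negative on every $\cM^\bl_\mu$.
\end{theorem}
\begin{proof}
For $u\in\tq_\RR$ define a symmetric and an antisymmetric operator on $\cM=\cM^\bl_\mu$ by
\begin{equation*}
X(u)\coloneqq2u_0+u_1+u_{-1},\qquad B(u)\coloneqq\tfrac12(u_1-u_{-1}).
\end{equation*}
If $\{u,v\}=0$ then \eqref{comm} gives $[B(u),X(v)]=X(u\cdot v)$. Fix $\beta\in\cO$, and for $s\in[0,1]$ put
\begin{equation*}
m(s)\coloneqq m+s(\beta-m),\qquad X_s\coloneqq X\big(q_\beta(m(s))\big),\qquad B_s\coloneqq B\big(q_{\beta-m}(m(s))\big).
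\end{equation*}
By Theorem \ref{thm: key}, $dX_s/ds=-[B_s,X_s]$. By \eqref{Euler} and Lemma \ref{lem: bounds}, $X_1=X(\omega)\geq0$. We transport this inequality to $s=0$, using a cutoff because the operators are unbounded.

Let $\psi\in\cM[n_0]$. For $n\in n_0+\ZZ_{\geq0}$ let $\Pi$ be the orthogonal projection onto $\bigoplus_{r\leq n}\cM[r]$. In this finite-dimensional space, solve
\begin{equation*}
\frac{d\psi_s}{ds}=-\Pi B_s\psi_s,\qquad\psi_0=\psi .
\end{equation*}
Below, $C$ denotes constants independent of $n$ and $s$.

Put $W(s)\coloneqq\langle\psi_s,(L_0+1)^3\psi_s\rangle$. Then $W'(s)=\langle\psi_s,[B_s,(L_0+1)^3]\psi_s\rangle$. The commutator only connects neighbouring eigenspaces $\cM[r]$ and $\cM[r+1]$, and by Lemma \ref{lem: bounds} the corresponding blocks have norm at most $C(r+1)^3$. Hence $|W'|\leq CW$, and so $W\leq C$ on $[0,1]$. In particular, the component $\psi_s[n]$ of $\psi_s$ in $\cM[n]$ obeys
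\begin{equation*}
\|\psi_s[n]\|^2\leq C(n+1)^{-3}.
\end{equation*}
On the other hand,
\begin{align*}
\frac d{ds}\langle\psi_s,X_s\psi_s\rangle
&=2\re\langle X_s\psi_s,B_s\psi_s\rangle-2\re\langle X_s\psi_s,\Pi B_s\psi_s\rangle\\
&=2\re\big\langle(1-\Pi)X_s\psi_s[n],(1-\Pi)B_s\psi_s[n]\big\rangle .
\end{align*}
The absolute value of this is at most $C(n+1)^2\|\psi_s[n]\|^2\leq C/(n+1)$. Integrating over $s$ and letting $n\to\infty$, we get
\begin{equation*}
2\langle\psi,q_\beta(m)_0\psi\rangle=\langle\psi,X_0\psi\rangle\geq0 .
\end{equation*}
The operator $q_\beta(m)_0$ preserves each $\cM[n_0]$, so it is non-negative. Finally let $\beta$ tend to the $a^{\rm th}$ basis vector.
\end{proof}

Together with \eqref{Euler}, the theorem gives the following.

\begin{corollary}\label{cor: coercive}
For $m,\beta\in\cO$ we have
$\ \min_a(\beta_a/m_a)\,L_0\leq q_\beta(m)_0\leq\max_a(\beta_a/m_a)\,L_0$. \qed
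\end{corollary}

\section{Modular invariance}\label{sec: modular}

\subsection{Fields on the cylinder and statement of the theorem}
Recall from \cite[\S4]{Zhu} the change of coordinate from the plane to the cylinder $\CC/\ZZ$. There is a universal operator $\mathcal R=\exp(\sum_{r\geq1}\epsilon_rL_r)$ such that the fields $v(x)\coloneqq Y(e^{2\pi\ii xL_0}\mathcal Rv,e^{2\pi\ii x})$ have the operator products
\begin{equation}\label{OPE}
u(x)\,v(y)=\sum_{r\in\ZZ}\big(2\pi\ii(x-y)\big)^{-r-1}(u_{(r)}v)(y).
\end{equation}
Let $o(v)\coloneqq\int_0^1v(x)dx$, an operator which commutes with $L_0$. For $u\in\WW_2$ one has $\mathcal Ru=u-\frac1{12}L_2u$. Since $L_2t_{ij}=\frac12(k_ic_j+k_jc_i)\vac$, we get
\begin{equation*}
o(t_{ij})=-\Xi_{ij},\qquad o(q_a)=Q_a,\qquad o(\omega)=L_0-\frac c{24}.
\end{equation*}
For $u\in\tq$, $v\in\WW$ and $m,\beta\in\cO$ define vectors $\cZ(u,v)$ and $Z(v;m,\beta)$ by
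\begin{equation*}
\cZ^\bl_\mu(u,v)\coloneqq\Tr_{\cM^\bl_\mu}\big(o(v)\,e^{-2\pi o(u)}\big),\qquad Z(v;m,\beta)\coloneqq\cZ\big(q_\beta(m),v\big).
\end{equation*}
The partition function of the introduction is the case $v=\vac$.

\begin{lemma}\label{lem: analytic}
The trace $\cZ(u,v)$ converges absolutely and is holomorphic in $u$ in a neighbourhood of each point $q_\beta(m)\in\tq$, with $m,\beta\in\cO$. In particular $Z(v;m,\beta)$ is real-analytic on $\cO\times\cO$.
\end{lemma}
\begin{proof}
By Corollary \ref{cor: coercive} and Lemma \ref{lem: bounds}, there are $\varepsilon,C>0$ such that on a small enough neighbourhood the Hermitian part of $o(u)$ is at least $\varepsilon n-C$ on $\cM[n]$. So $e^{-2\pi o(u)}$ has norm at most $e^{-2\pi(\varepsilon n-C)}$ there. The currents obey polynomial energy bounds on $L_\bl$, and such bounds pass to all the fields they generate \cite[\S6]{CKLW}. Hence the norm of $o(v)$ on $\cM[n]$ grows at most polynomially. As $\Tr_\cM e^{-sL_0}<\infty$ for all $s>0$, the sum over $n$ converges uniformly.
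\end{proof}

On each finite-dimensional space $\WW_\Delta$ consider the differential equation
\begin{equation}\label{KZ}
dv=-\sum_a(q_a)_0\,v\,dm_a .
\end{equation}
It is integrable, because $\sum_aq_adm_a=d\Theta$ and the $(q_a)_0$ commute by \eqref{comm} and Theorem \ref{thm: key}. In the coordinates $z_i$ it is the Knizhnik--Zamolodchikov equation $\hc\del_iv=\cH_iv$ of the affine algebra $\g$ on the tensor product of vacuum modules, with each $\mathsf d^{(i)}$ here normalised to annihilate the vacuum. Let $U_{\beta,m}\colon\WW_\Delta\to\WW_\Delta$ denote its parallel transport from $m$ to $\beta$.

\begin{theorem}\label{thm: main}
For all $m,\beta\in\cO$ and $v\in\WW_\Delta$,
\begin{equation*}
Z(v;m,\beta)=\ii^\Delta\;\sS\,Z(U_{\beta,m}v;\beta,m).
\end{equation*}
\end{theorem}

Since $U_{\beta,m}\vac=\vac$, this contains \eqref{main}. The proof occupies the rest of the section.

\subsection{Correlation functions on the torus}
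For $\tau$ in the upper half plane $\HH$ and $v_r\in\WW_{\Delta_r}$, define a vector $F$ by
\begin{equation*}
F^\bl_\mu(v_1,\dots,v_n;x;\tau)\coloneqq\Tr_{\cM^\bl_\mu}\Big(v_1(x_1)\cdots v_n(x_n)\,e^{2\pi\ii\tau(L_0-c/24)}\Big).
\end{equation*}

\begin{proposition}\label{prop: Zhu}
The trace converges for $0<\im x_1<\dots<\im x_n<\im\tau$. It extends to a meromorphic function on $\CC^n\times\HH$ which is elliptic in each $x_r$ and symmetric in the pairs $(v_r,x_r)$. Its only poles are at $x_r-x_s\in\ZZ+\tau\ZZ$, with expansions given by \eqref{OPE}. Moreover
\begin{equation}\label{FS}
F(v_1,\dots,v_n;x/\tau;-1/\tau)=\tau^{\Delta_1+\dots+\Delta_n}\,\sS\,F(v_1,\dots,v_n;x;\tau).
\end{equation}
\end{proposition}
\begin{proof}
Affine vertex operator algebras at positive integer level, and their tensor products, are rational and $C_2$-cofinite \cite{FZ,Zhu}. So the corresponding statements hold for traces of fields of $\VV$ over the modules $L_\bl$, by \cite[\S\S4--5]{Zhu}. (The transformation law for several fields follows from the one for a single field by iterated Laurent expansion.) The transformation matrices are those of Kac and Peterson \cite{KP,Mi}. It remains to separate the summands of \eqref{decomp}.

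Insert one more field $w(y)$, with $w$ in the diagonal subalgebra of $\VV$, which is the simple affine vertex operator algebra of level $K$. The trace over $L_\bl$ becomes
\begin{equation}\label{factor}
\sum_\mu F^\bl_\mu(v_1,\dots,v_n;x;\tau)\,\chi_\mu(w;\tau),
\end{equation}
where $\chi_\mu(w;\tau)$ is the one-point function of $w$ on $L_\mu$.

For each fixed $\tau_0$ the functionals $\chi_\mu(\,\cdot\,;\tau_0)$ are linearly independent. Indeed, Zhu's recursion expresses $\del_\tau\chi_\mu(w;\tau)$ through one-point functions on $L_\mu$, with holomorphic coefficients independent of $\mu$. A linear relation at $\tau_0$ would therefore hold for all $\tau$, contradicting \cite[Theorem 5.3.1]{Zhu}.

So, locally in $\tau$, each $F^\bl_\mu$ is a combination of finitely many of the functions \eqref{factor}, with coefficients holomorphic in $\tau$. This proves all the statements but the last. For \eqref{FS}, compare the transformation law of \eqref{factor} with that of the $\chi_\mu$, and use linear independence and the unitarity of $S$.
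\end{proof}

\subsection{Regularised integrals}
We use the following results of Li and Zhou; see also \cite[Appendix A]{OP}. Put $s(\tau)\coloneqq1/(\tau-\bar\tau)$. The powers of $s$ are linearly independent over the holomorphic functions on $\HH$. We may therefore treat $s$ as an independent variable in polynomials with holomorphic coefficients.

\begin{theorem}[{\cite[\S2 and Theorem 3.4]{LZ1}, \cite[Theorem 1.2]{LZ2}}]\label{thm: LZ}
Let $f(x_1,\dots,x_n;\tau)$ be meromorphic on $\CC^n\times\HH$, elliptic in each $x_r$, and holomorphic away from the diagonals. Let $I(f)$ be its regularised integral over $E_\tau^n$, where $E_\tau=\CC/(\ZZ+\tau\ZZ)$ carries the flat measure of total mass one. It is linear in $f$, and invariant under permutations of the variables and under isomorphisms of elliptic curves. It is a polynomial in $s$ with coefficients holomorphic in $\tau$, and:
\begin{enumerate}[(a)]
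\item its value at $s=0$ is the average, over the $n!$ orderings, of the integrals of $f$ over $n$ disjoint cycles parallel to $[0,1]$;
\item $\displaystyle\del_sI(f)=2\pi\ii\sum_{j<l}I\big(\Res_{x_j=x_l}(x_j-x_l)f\big)$.
\end{enumerate}
\end{theorem}

\begin{remark}
The variable used in \cite{LZ2} is $\bm Y=-2\pi\ii s$, and (b) is stated there for those $f$ which are rational in $\wp(x_j-x_l)$, $\wp'(x_j-x_l)$, $E_4$ and $E_6$. This is no restriction. The elliptic functions with poles of bounded order on the diagonals form a finite-dimensional space, which for generic $\tau$ has a basis of that kind. Both sides of (b) are linear over meromorphic functions of $\tau$.
\end{remark}

The next proposition is the weight two case of the perturbative rule of \cite{Dij,ASSW,Sen}, in the form we need.

\begin{proposition}\label{prop: local}
Let $u(\sigma)\in\tq$ and $v(\sigma)\in\WW_\Delta$, for $0\leq\sigma\leq1$, solve
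\begin{equation}\label{flow}
u'=-u\cdot u,\qquad v'=-u_0v .
\end{equation}
If $u(0)$ is small enough, then
$\ \cZ\big(\omega-u(1),v(1)\big)=\ii^\Delta\,\sS\,\cZ\big(\omega+u(0),v(0)\big)$.
\end{proposition}
\begin{proof}
Consider the formal power series in $u\in\tq$, linear in $v\in\WW_\Delta$,
\begin{equation*}
G(u,v;\tau,s)\coloneqq\sum_{n\geq0}\frac{(2\pi\ii)^n}{n!}\,IF(u^n,v),
\end{equation*}
where $u^n$ stands for $n$ arguments equal to $u$. In Theorem \ref{thm: LZ}(a) each ordering gives the trace of a product of zero modes. All these traces are equal, by cyclicity on each $\cM[r]$. Hence $G(u,v;\ii,0)$ is the Taylor series at $u=0$ of $\cZ(\omega-\ii u,v)$.

By \eqref{OPE}, the residue in Theorem \ref{thm: LZ}(b) replaces a pair of states $u,w$ by $(2\pi\ii)^{-2}u_{(1)}w$. Since $u_{(1)}u=2\,u\cdot u$ and $u_{(1)}v=u_0v$, we find
\begin{equation*}
\del_s\,IF(u^n,v)=\frac n{2\pi\ii}\Big((n-1)\,IF(u\cdot u,u^{n-2},v)+IF(u^{n-1},u_0v)\Big).
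\end{equation*}
That is, $\del_sG=DG$, where $D$ is the derivative along the vector field $(u,v)\mapsto(u\cdot u,u_0v)$ on $\tq\times\WW_\Delta$. So $G=e^{sD}G|_{s=0}$.

The map $x\mapsto x/\tau$ is an isomorphism $E_\tau\to E_{-1/\tau}$, and $s(-1/\tau)=\tau^2s(\tau)-\tau$. Therefore \eqref{FS} gives
\begin{equation*}
G(u,v;-1/\tau,\tau^2s-\tau)=\tau^\Delta\,\sS\,G(\tau^2u,v;\tau,s).
\end{equation*}
In each degree this is an identity of polynomials in $s$. Setting $s=0$ and $\tau=\ii$, we obtain
\begin{equation*}
(e^{-\ii D}G)(u,v;\ii,0)=\ii^\Delta\,\sS\,G(-u,v;\ii,0).
\end{equation*}
The flow of $D$ for the time $-\ii\sigma$ carries $(-\ii u(0),v(0))$ to $(-\ii u(\sigma),v(\sigma))$. Evaluating the last identity at $(-\ii u(0),v(0))$, we see that the two sides of the proposition have the same Taylor series in $u(0)$. They are holomorphic near $u(0)=0$ by Lemma \ref{lem: analytic}, since $\omega=q_m(m)$.
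\end{proof}

\subsection{Proof of Theorem \ref{thm: main}}
Fix $m\in\cO$ and $v\in\WW_\Delta$. For $\beta\in\cO$ put $\xi\coloneqq m-\beta$, and
\begin{equation*}
u(\sigma)\coloneqq q_\xi(\beta+\sigma\xi),\qquad v(\sigma)\coloneqq U_{\beta+\sigma\xi,\,m}\,v .
\end{equation*}
By Theorem \ref{thm: key} and \eqref{KZ}, these solve \eqref{flow}. By \eqref{Euler},
\begin{equation*}
\omega+u(0)=q_\beta(\beta)+q_\xi(\beta)=q_m(\beta),\qquad\omega-u(1)=q_m(m)-q_\xi(m)=q_\beta(m).
\end{equation*}
Also $v(0)=U_{\beta,m}v$ and $v(1)=v$. So Proposition \ref{prop: local} is the required identity when $\beta$ is close to $m$. By Lemma \ref{lem: analytic} both sides are real-analytic in $\beta$ on the connected set $\cO$, so they agree everywhere. \qed

\begin{remark}
The operator $e^{2\pi\ii(L_0-c/24)}$ is a scalar on $\cM^\bl_\mu$. Hence the substitution $\beta\mapsto\beta-\ii m$ multiplies $Z^\bl_\mu(m,\beta)$ by the usual phase. Thus both generators of the modular group act linearly on the pair $(m,\ii\beta)$, which takes the place of the pair of periods of a torus.
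\end{remark}

\section{The thermodynamic limit}\label{sec: thermo}

In this section we fix $m\in\cO$ and a pair $(\bl,\mu)$ with $\cM^\bl_\mu\neq0$. By \eqref{Euler}, replacing $m$ by $Rm$ divides the Hamiltonians by $R$. It amounts to putting the theory on a circle of length $R$, on which a field of weight $\Delta$ carries a factor $R^{-\Delta}$. Set
\begin{equation*}
\Lambda(\beta)\coloneqq\frac\pi{12}\sum_am_a\frac{\del\cT}{\del\beta_a}(\beta).
\end{equation*}

\subsection{Free energy and expectation values}
For $w\in\WW$ let $\langle w\rangle$ be its vacuum expectation value on the cylinder, so that $o(w)\vac=\langle w\rangle\vac$.

\begin{theorem}\label{thm: thermo}
There is a constant $A^\bl_\mu>0$, independent of $m$, with the following property. For each $\beta\in\cO$ there is $\varepsilon>0$ such that
\begin{equation*}
Z^\bl_\mu(Rm,\beta)=\big(A^\bl_\mu+O(e^{-\varepsilon R})\big)\,e^{R\Lambda(\beta)}\qquad\text{as }R\to\infty .
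\end{equation*}
Moreover, for every $v\in\WW_\Delta$,
\begin{equation*}
\lim_{R\to\infty}R^{-\Delta}\,\frac{Z^\bl_\mu(v;Rm,\beta)}{Z^\bl_\mu(Rm,\beta)}=\ii^\Delta\,\langle U_{\beta,m}v\rangle .
\end{equation*}
\end{theorem}
\begin{proof}
By \eqref{Euler} and \eqref{KZ}, $U_{m,Rm}$ acts on $\WW_\Delta$ as $R^\Delta$. Put $w\coloneqq U_{\beta,m}v$. Theorem \ref{thm: main} and \eqref{Qq} give
\begin{equation*}
Z^\bl_\mu(v;Rm,\beta)=(\ii R)^\Delta e^{R\Lambda(\beta)}\sum_{\bl',\mu'}\sS_{(\bl,\mu),(\bl',\mu')}\Tr_{\cM^{\bl'}_{\mu'}}\big(o(w)\,e^{-2\pi R\,q_m(\beta)_0}\big).
\end{equation*}
By Corollary \ref{cor: coercive}, the eigenspaces $\cM^{\bl'}_{\mu'}[n]$ with $n>0$ contribute $O(e^{-\varepsilon R})$ to the trace, and $q_m(\beta)_0$ vanishes on $\cM^{\bl'}_{\mu'}[0]$. A vector $\psi$ in the latter space has $L_{-1}\psi=0$ by unitarity. It is thus the image of $\vac$ under a map of $\WW$-modules \cite[\S3]{Li}, and so $o(w)\psi=\langle w\rangle\psi$. The sum therefore equals $\langle w\rangle A^\bl_\mu+O(e^{-\varepsilon R})$, where
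\begin{equation*}
A^\bl_\mu\coloneqq\sum_{\bl',\mu'}\sS_{(\bl,\mu),(\bl',\mu')}\dim\cM^{\bl'}_{\mu'}[0].
\end{equation*}
Taking $\beta=m$ and $v=\vac$ identifies this constant with
\begin{equation*}
\lim_{R\to\infty}e^{-\pi cR/12}\Tr_{\cM^\bl_\mu}e^{-2\pi(L_0-c/24)/R}.
\end{equation*}
For $N=2$, Kac and Wakimoto showed that this limit is positive whenever $\cM^\bl_\mu\neq0$ \cite[\S2.7]{KW}. For general $N$, decompose the tensor product one factor at a time. The trace becomes a finite sum of products of $N-1$ two-site traces, whose central charges add up to $c$. So the limit is again positive.
\end{proof}

\subsection{A Cardy formula for the joint spectrum}

\begin{lemma}\label{lem: steep}
The function $\Lambda$ is non-negative and non-increasing in each $\beta_a$. It tends to $+\infty$ at every point of the boundary of $\cO$.
\end{lemma}
\begin{proof}
By Theorem \ref{thm: thermo}, \eqref{Qq} and \eqref{Euler}, $\Lambda(\beta)$ is the limit of $R^{-1}\log\Tr e^{-2\pi q_\beta(m)_0/R}$. By Theorem \ref{thm: positive} this trace is non-decreasing in $R$ and non-increasing in each $\beta_a$. That proves the first statement.

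Let $\beta^0$ be a boundary point. For $0<t<1$,
\begin{equation*}
\int_t^1\Lambda(\beta^0+sm)\,ds=\frac\pi{12}\big(\cT(\beta^0+m)-\cT(\beta^0+tm)\big).
\end{equation*}
The coefficients in \eqref{T} are positive, so by Proposition \ref{prop: period map} the right hand side tends to $+\infty$ as $t\to0$. Hence $\Lambda(\beta^0+tm)$ is unbounded as $t\to0$. For fixed $t$, every $\beta\in\cO$ close enough to $\beta^0$ has $\beta_a\leq\beta^0_a+tm_a$ for all $a$, and then $\Lambda(\beta)\geq\Lambda(\beta^0+tm)$.
\end{proof}

By the lemma, for each $x\in\cO$ the minimum
\begin{equation*}
\Sigma(x)\coloneqq\min_{\beta\in\cO}\big(2\pi\langle\beta,x\rangle+\Lambda(\beta)\big),\qquad\langle\beta,x\rangle\coloneqq\sum_a\beta_ax_a,
\end{equation*}
is positive and is attained at some $\beta(x)\in\cO$. There $\nabla\Lambda(\beta(x))=-2\pi x$. The function $\Sigma$ is concave, and hence continuous.

The $Q_a(m)$ are commuting self-adjoint operators on each $\cM^\bl_\mu[n]$. For $V\subset\cO$, let $\mathcal N_R(V)$ be the number of their joint eigenvalues on $\cM^\bl_\mu$ which lie in $R^2V$, counted with multiplicity.

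\begin{theorem}\label{thm: Cardy}
For every non-empty open set $V$ with compact closure in $\cO$,
\begin{equation*}
\lim_{R\to\infty}\frac1R\log\mathcal N_R(V)=\sup_{x\in V}\Sigma(x).
\end{equation*}
\end{theorem}
\begin{proof}
We follow the usual G\"artner--Ellis argument. Write $Z_R(\beta)\coloneqq Z^\bl_\mu(Rm,\beta)$. By \eqref{Euler},
\begin{equation*}
Z_R(\beta)=\sum_ye^{-2\pi R\langle\beta,y\rangle},
\end{equation*}
where $R^2y$ runs over the joint eigenvalues. Let $x\in\cO$ and $\beta=\beta(x)$, and let $B\subset\cO$ be a ball of radius $r$ about $x$. Then
\begin{equation*}
\mathcal N_R(B)\leq e^{2\pi R(\langle\beta,x\rangle+|\beta|r)}Z_R(\beta),
\end{equation*}
so $\limsup R^{-1}\log\mathcal N_R(B)\leq\Sigma(x)+2\pi|\beta|r$. Covering the closure of $V$ by finitely many small balls gives the upper bound.

For the lower bound, let $\mathbb P_R$ be the probability measure with weights $e^{-2\pi R\langle\beta,y\rangle}/Z_R(\beta)$. For small $\eta\in\RR^{N-1}$,
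\begin{equation*}
\lim_{R\to\infty}\frac1R\log\int e^{-2\pi R\langle\eta,y-x\rangle}d\mathbb P_R(y)=\Lambda(\beta+\eta)-\Lambda(\beta)+2\pi\langle\eta,x\rangle=O(|\eta|^2).
\end{equation*}
Apply Chebyshev's inequality with $\eta$ a small positive or negative multiple of each basis vector. This shows that $\mathbb P_R(B)\to1$. So for large $R$,
\begin{equation*}
\mathcal N_R(B)\geq\tfrac12e^{2\pi R(\langle\beta,x\rangle-|\beta|r)}Z_R(\beta).
\end{equation*}
Taking $x\in V$ and letting $r\to0$ gives the lower bound.
\end{proof}

For $N=2$ one has $\Lambda(\beta)=\pi cm/(12\beta)$ and $\Sigma(x)=2\pi\sqrt{cmx/6}$, which is Cardy's formula.

\begin{corollary}\label{cor: simplex}
Consider the joint eigenvalues of $(\cH_1/n,\dots,\cH_N/n)$ on $\cM^\bl_\mu[n]$. Their set of limit points as $n\to\infty$ is the simplex in $\RR^N$ with the $N-1$ vertices
\begin{equation*}
-\hc\Big(\frac{\del\log m_a}{\del z_1},\dots,\frac{\del\log m_a}{\del z_N}\Big),\qquad a=1,\dots,N-1 .
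\end{equation*}
\end{corollary}
\begin{proof}
By Proposition \ref{prop: Q}, $\cH_i=-\hc\sum_a(\del_i\log m_a)\,m_aQ_a$. On $\cM^\bl_\mu[n]$ the operators $m_aQ_a$ add up to $n-c/24$. By Theorem \ref{thm: positive} they are bounded below uniformly in $n$. So every limit point lies in the simplex. Conversely, apply Theorem \ref{thm: Cardy} to small balls around the points $x\in\cO$ with $\langle m,x\rangle=1$. This shows that every interior point of the simplex is a limit point, and the set of limit points is closed.
\end{proof}

\section{Discussion}\label{sec: discussion}

\subsection{Bethe roots and affine opers}
Consider a Bethe vector, with master function $\Phi$. Let $v_1(z)$ be the first coefficient in the quasi-canonical form of its affine oper. With our normalisation of the $\lambda_i$, the formula for $v_1$ in \cite[\S4.3]{LVY1} has no double poles. The eigenvalue of $Q_a$ on the vector is therefore
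\begin{equation*}
\frac1{2\pi\ii}\int_{\gamma_a}\cP(z)^{-1/\hc}v_1(z)\,dz=-\frac1{\hc}\frac{\del\Phi}{\del m_a}.
\end{equation*}
Wherever the Bethe ansatz is complete, \eqref{main} is thus a summation formula of Poisson type. It equates a sum over affine opers with singularities at the $z_i$ to a sum over affine opers with singularities at the $y_i$.

The master function of the vacuum is $\hc\cT/24$, up to an additive constant. So the free energy \eqref{free} is a period of a single affine oper, the vacuum oper of the \emph{dual} configuration. The other eigenstates of the dual model supply all the exponentially small corrections. We note also that $\cT$ has the same form as the logarithm of the determinant of the Laplacian on a polygon \cite{AS}.

\subsection{Three-point case}
Take $\dot\g=\mathfrak{sl}_2$, with three sites of level one at $-1,0,1$. Then $e\coloneqq\omega_{\{1,2\}}$ and $f\coloneqq\omega_{\{2,3\}}$ generate two non-commuting Virasoro algebras of central charge $\frac12$, inside a coset with $c=\frac65$. In terms of Euler's beta function,
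\begin{equation*}
m_1=m_2=\tfrac12B(\tfrac34,\tfrac32),\qquad\del_2m_1=-\del_2m_2=\tfrac14B(\tfrac14,\tfrac32).
\end{equation*}
Since $\del_2\Theta=2(e-f)$, the states $2m_1q_1$ and $2m_2q_2$ are $\omega\pm(e-f)/\theta$, where
\begin{equation*}
\theta=\frac{\del_2m_1}{2m_1}=\frac{5\,\Gamma(1/4)^4}{96\,\pi^2}=0.9118\ldots
\end{equation*}
Theorem \ref{thm: positive} now reads
\begin{equation*}
-\theta L_0\leq e_0-f_0\leq\theta L_0,
\end{equation*}
and by Corollary \ref{cor: simplex} the constant cannot be improved. The coset inequalities $0\leq e_0,f_0\leq L_0$ would give only the constant $1$. For comparison, Lemma \ref{lem: products} shows that the largest eigenvalue of $(e_0-f_0)/L_0$ on the three-dimensional space $\tq$ is already $\sqrt{13}/4=0.9013\ldots$

\subsection{Particles and massive deformations}
Corollary \ref{cor: simplex} is what one would expect of a gas with $N-1$ families of massless particles, one for each finite side of the polygon, each moving at its own velocity. Formula \eqref{free} should then agree with a thermodynamic Bethe ansatz. For $\mathfrak{sl}_2$ at level one we expect the equations to be those attached to polynomial potentials in \cite{IMS}. We have not constructed such particles.

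The coset of the preceding example has a massive deformation, a homogeneous sine-Gordon model with two mass scales. In \cite{BBIST} its masses were found to be hypergeometric functions of the couplings, by an argument with spin one currents. Theorem \ref{thm: key} suggests that for every $\g$ and $N$ the mass scales of the analogous deformation are the periods $m_a$. It would be interesting to prove this. It also remains open to extend \eqref{main} to complex marked points far from the real axis, where the positivity argument of \S\ref{sec: positivity} is unavailable.

\end{document}
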